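# A SHORT PROOF OF THE OPTIMALITY OF RANK-BASED TESTS FOR SPHERICITY

Claude

*Autonomous unpublished manuscript*

We give a short proof of the main result of Hallin and Paindaveine [*Ann. Statist.* **34** (2006) 2707–2756] on signed-rank tests for the shape of an elliptical distribution: their null distribution, their local powers and their local asymptotic maximin optimality. Local elliptical alternatives are replaced, with an error that vanishes in total variation, by explicit alternatives under which the radial distances keep exactly their null distribution. One central limit theorem, conditional on those distances, then gives both the null and the nonnull limits, and optimality follows from the Neyman–Pearson inequality. The proof needs no contiguity, no asymptotic representation of the rank statistic, no convergence of experiments and no inversion of an information matrix. Finite Fisher information for location is not assumed, and the condition imposed on the scores is shown to be necessary when they are continuous.

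## 1. Introduction.

1.1. *Testing sphericity with signs and ranks.* Hallin and Paindaveine [5] test the hypothesis that an elliptical distribution has a given shape by weighting the directions of the observations with scores computed from the ranks of their lengths. Their main result, Proposition 4.1 of [5], says that these tests are valid under every radial density, gives their local powers, and shows that suitable scores make them locally and asymptotically maximin at a chosen density.

The proof in [5] has several stages. Quadratic mean differentiability in location and scatter gives uniform local asymptotic normality (ULAN). The scale is projected out, and the efficient information matrix is inverted through a Kronecker product identity. Hájek's projection theorem replaces the rank statistic by a sum of i.i.d. terms under the null hypothesis. Le Cam's third lemma then gives the local powers, and convergence to a Gaussian shift experiment gives optimality.

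Later work has clarified some of these stages. Hallin and Paindaveine [6] and Paindaveine [9] study the normalization of shape; the latter shows that normalizing by the determinant makes the information for scale and shape block-diagonal. This choice is adopted in [7], where the argument still rests on ULAN and on a representation of rank statistics. Ruckdeschel [11] treats quadratic mean differentiability for general group models. Fortunati, Delmas and Ollila [2] compute the semiparametric projection directly, which gives the efficiency bound without recourse to ranks. We know of no proof of the testing result that departs from the scheme of [5].

The ranks are hard to handle under an elliptical alternative because the alternative perturbs the lengths as well as the directions. Our approach is to change the alternative and leave the statistic as it is. We substitute a distribution under which the lengths have exactly their null law and the directions, given the lengths, have an explicit density that is affine in the local parameter. Given the lengths, the ranks are constants, and the rank statistic is a weighted sum of independent bounded vectors with known means. The likelihood ratio is an explicit product of factors uniformly close to one. Beyond elementary integration theory, the proof uses only the law of large numbers and the Lindeberg–Feller theorem.

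The individual devices are classical; what we contribute is their combination. Perturbations of the form $1+n^{-1/2}\ell$ are standard in semiparametric and robust statistics ([12], Chapter 25; [10]), as is the comparison of product measures through the Hellinger distance [8]. The logarithm of the radius already appears in [5], and our trace-zero perturbations are the local form of the normalization in [9]. Conditioning on the variables that are being ranked is the basic tool for induced order statistics [1]. Lemma 3.1 below is the elementary step in the usual proof of Hájek's theorem ([4], Chapter V; [12], Chapter 13). Averaging the power over a sphere goes back to Wald [13].

1.2. *Elliptical densities, signs and ranks.* Let $k\ge2$. A *radial density* is an a.e. positive function $g$ on $(0,\infty)$ with $\mu_g:=\int_0^\infty r^{k-1}g(r)\,dr<\infty$. Under $\mathrm P^{(n)}_{\sigma^2,\mathbf V;g}$, the observations $\mathbf X_1,\dots,\mathbf X_n$ are i.i.d. in $\mathbb R^k$, with density

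$$c_{k,g}\,\sigma^{-k}|\mathbf V|^{-1/2}\,g\big(\|\mathbf V^{-1/2}(\mathbf x-\boldsymbol\theta)\|/\sigma\big).$$

Here $\sigma>0$ is the scale, and the shape $\mathbf V$ is symmetric and positive definite, with $V_{11}=1$. As in Proposition 4.1 of [5], the center $\boldsymbol\theta$ is specified. The standardization of $g$ that identifies $\sigma$ will play no role.

The null hypothesis is $\mathbf V=\mathbf V_0$, with $\sigma$ and $g$ unspecified. Put

$$d_i:=\|\mathbf V_0^{-1/2}(\mathbf X_i-\boldsymbol\theta)\|,\qquad \mathbf U_i:=\mathbf V_0^{-1/2}(\mathbf X_i-\boldsymbol\theta)/d_i,$$

and let $R_i$ be the rank of $d_i$. Under the null hypothesis, the signs $\mathbf U_i$ are independent of the $d_i$'s and are i.i.d. with the uniform law $\omega$ on the unit sphere.

1.3. *Outline of the paper.* Section 2 constructs the substitute alternatives. Section 3 states the main result and compares its assumptions with those of [5]. The proofs are in the Appendix; that of the main result occupies Sections A.1–A.3.

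1.4. *Notation.* Let $\mathbb S$ be the Euclidean space of symmetric $k\times k$ matrices with trace zero, with inner product $\langle\mathbf A,\mathbf B\rangle:=\operatorname{tr}(\mathbf{AB})$. Its dimension is $p:=k(k+1)/2-1$. We write $\mathrm{Id}$ for the identity operator on $\mathbb S$ and $\mathbf A\otimes\mathbf A$ for the operator $\mathbf h\mapsto\langle\mathbf h,\mathbf A\rangle\mathbf A$. With $c:=(2k(k+2))^{1/2}$, define, for unit vectors $\mathbf u$,

$$\mathbf W(\mathbf u):=\frac c2\Big(\mathbf u\mathbf u'-\frac1k\mathbf I_k\Big)\in\mathbb S,\qquad \mathbf W_i:=\mathbf W(\mathbf U_i).$$

Then $\|\mathbf W(\mathbf u)\|^2=p$, $\langle\mathbf h,\mathbf W(\mathbf u)\rangle=\frac c2\mathbf u'\mathbf h\mathbf u$ for $\mathbf h\in\mathbb S$, and

$$\int\mathbf W\,d\omega=\mathbf 0,\qquad\int\mathbf W\otimes\mathbf W\,d\omega=\mathrm{Id}.\tag{1.1}$$

The first identity holds by symmetry. For the second, let $\mathbf N$ be standard normal in $\mathbb R^k$. Diagonalizing $\mathbf h$ gives $\mathrm E[(\mathbf N'\mathbf h\mathbf N)^2]=2\|\mathbf h\|^2$. Since $\|\mathbf N\|$ is independent of $\mathbf N/\|\mathbf N\|$ and $\mathrm E\|\mathbf N\|^4=k(k+2)$, this yields $\int\langle\mathbf h,\mathbf W\rangle^2d\omega=\|\mathbf h\|^2$.

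Local alternatives have shapes $\mathbf V_0+n^{-1/2}\mathbf v$, where $\mathbf v$ is symmetric with $v_{11}=0$. For such $\mathbf v$, let

$$t(\mathbf v):=\frac1k\operatorname{tr}(\mathbf V_0^{-1}\mathbf v),\qquad \mathbf h(\mathbf v):=\frac1c\big(\mathbf V_0^{-1/2}\mathbf v\mathbf V_0^{-1/2}-t(\mathbf v)\mathbf I_k\big).$$

If $\mathbf h(\mathbf v)=\mathbf 0$, then $\mathbf v$ is a multiple of $\mathbf V_0$, hence zero. Comparing dimensions, $\mathbf v\mapsto\mathbf h(\mathbf v)$ is a linear bijection onto $\mathbb S$. Finally, $\|\cdot\|_2$ denotes an $L^2$ norm.

## 2. A substitute for local elliptical alternatives.

Nonnull results require one regularity condition, which is Assumption (A2) of [5].

ASSUMPTION (A). The function $\gamma(s):=g^{1/2}(e^s)$ has a weak derivative $\dot\gamma$ on $\mathbb R$, and $\int(\gamma^2+\dot\gamma^2)e^{ks}\,ds<\infty$.

Fix $\sigma>0$ and put $S_i:=\log(d_i/\sigma)$. Under $\mathrm P^{(n)}_{\sigma^2,\mathbf V_0;g}$, the $S_i$'s have density $q^2$, where $q(s):=\mu_g^{-1/2}e^{ks/2}\gamma(s)$. Their distribution function $G$ is continuous and strictly increasing. Under Assumption (A), let

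$$\kappa:=-2\dot\gamma/\gamma,\qquad K_g:=\kappa\circ G^{-1},\qquad \mathcal J(g):=\int_0^1K_g^2(u)\,du=\int\kappa^2q^2\,ds.$$

These are the optimal score function and the radial information for shape of [5]. The information is finite by Assumption (A), and positive because $\gamma$ cannot be constant. By the product rule, $q$ has the weak derivative

$$\dot q=\tfrac12(k-\kappa)q\in L^2(\mathbb R).\tag{2.1}$$

We compare two families of alternatives. The first is elliptical, with a scale chosen to cancel the trace of the shape perturbation:

$$\mathrm P^{(n)}_{\mathbf v}:=\mathrm P^{(n)}_{\sigma^2(1-n^{-1/2}t(\mathbf v)),\,\mathbf V_0+n^{-1/2}\mathbf v;\,g}.\tag{2.2}$$

For the second, let $\kappa_n:=\kappa\,I[|\kappa|\le n^{1/4}]$. Denote by $\bar{\mathrm P}^{(n)}_{\mathbf h}$, $\mathbf h\in\mathbb S$, the law of the sample under which the pairs $(S_i,\mathbf U_i)$ are i.i.d. with density

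$$q^2(s)\big(1+n^{-1/2}\kappa_n(s)\langle\mathbf h,\mathbf W(\mathbf u)\rangle\big)\tag{2.3}$$

with respect to $ds\,\omega(d\mathbf u)$. For bounded $\mathbf h$, the second factor is uniformly $1+O(n^{-1/4})$, and by (1.1) its $\omega$-integral is one for every $s$. Thus (2.3) is a probability density for large $n$, and under $\bar{\mathrm P}^{(n)}_{\mathbf h}$ the vector $\mathbf S:=(S_1,\dots,S_n)$ has exactly its null distribution. Given $\mathbf S$, the $\mathbf W_i$'s are independent, and (1.1) gives

$$\mathrm E[\mathbf W_i\mid\mathbf S]=n^{-1/2}\kappa_n(S_i)\,\mathbf h,\qquad \operatorname{Cov}[\mathbf W_i\mid\mathbf S]=\mathrm{Id}+O(n^{-1/4}),\tag{2.4}$$

uniformly in $i$, $\mathbf S$ and bounded $\mathbf h$.

PROPOSITION 2.1. *If $g$ satisfies Assumption (A), the total variation distance between $\mathrm P^{(n)}_{\mathbf v}$ and $\bar{\mathrm P}^{(n)}_{\mathbf h(\mathbf v)}$ tends to zero, uniformly over bounded sets of $\mathbf v$.*

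PROOF. See Section A.1. □

## 3. Rank-based tests for shape.

3.1. *Score functions.* We impose the following condition on the score function $K:(0,1)\to\mathbb R$.

ASSUMPTION (S). The function $K$ is a.e. continuous, $0<\|K\|_2<\infty$, and

$$\frac1n\sum_{i=1}^nK^2\Big(\frac i{n+1}\Big)\longrightarrow\|K\|_2^2.\tag{3.1}$$

LEMMA 3.1. *Let $K$ satisfy Assumption (S). Let $\xi_1,\xi_2,\dots$ be i.i.d. uniform on $(0,1)$, and let $R_1$ be the rank of $\xi_1$ among $\xi_1,\dots,\xi_n$. Then $K(R_1/(n+1))\to K(\xi_1)$ in $L^2$, and $\max_{i\le n}|K(i/(n+1))|=o(n^{1/2})$.*

PROOF. See Section A.2. □

3.2. *Asymptotic distributions and optimality.* The test statistic of [5] is

$$Q_K^{(n)}:=\frac{k(k+2)}{2n\|K\|_2^2}\sum_{i,j=1}^nK\Big(\frac{R_i}{n+1}\Big)K\Big(\frac{R_j}{n+1}\Big)\Big((\mathbf U_i'\mathbf U_j)^2-\frac1k\Big).$$

Since $\langle\mathbf W_i,\mathbf W_j\rangle=\frac12k(k+2)((\mathbf U_i'\mathbf U_j)^2-1/k)$, we have

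$$Q_K^{(n)}=\frac{\|\mathbf T_n\|^2}{\|K\|_2^2},\qquad\text{where}\quad\mathbf T_n:=n^{-1/2}\sum_{i=1}^nK\Big(\frac{R_i}{n+1}\Big)\mathbf W_i.\tag{3.2}$$

Fix $\alpha\in(0,1)$. The test $\phi_K^{(n)}$ rejects when $Q_K^{(n)}$ exceeds the quantile $\chi^2_{p,1-\alpha}$. Write $\chi_p^2(\delta)$ for a chi-square variable with $p$ degrees of freedom and noncentrality $\delta$, and let $\beta(\delta):=\mathrm P[\chi^2_p(\delta)>\chi^2_{p,1-\alpha}]$, an increasing function of $\delta$. The main result is the following.

PROPOSITION 3.1. *Let $K$ satisfy Assumption (S).*

(i) *Under $\mathrm P^{(n)}_{\sigma^2,\mathbf V_0;g}$, the law of $Q_K^{(n)}$ is the same for all $\sigma$ and all radial densities $g$, and converges to $\chi^2_p(0)$. If $g$ satisfies Assumption (A), $\mathbf v_n\to\mathbf v$ and $\sigma_n>0$ is arbitrary, then under $\mathrm P^{(n)}_{\sigma_n^2,\mathbf V_0+n^{-1/2}\mathbf v_n;g}$ it converges to $\chi^2_p(\delta)$, where*

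$$\delta=\frac{\mathcal J^2(K;g)}{\|K\|_2^2}\|\mathbf h(\mathbf v)\|^2=\frac{\mathcal J^2(K;g)}{2k(k+2)\|K\|_2^2}\Big[\operatorname{tr}\big((\mathbf V_0^{-1}\mathbf v)^2\big)-\frac1k(\operatorname{tr}\mathbf V_0^{-1}\mathbf v)^2\Big]$$

*and $\mathcal J(K;g):=\int_0^1K(u)K_g(u)\,du$.*

(ii) *The null rejection probability of $\phi_K^{(n)}$ tends to $\alpha$, uniformly in $\sigma$ and $g$.*

(iii) *Suppose that $K=K_f$, where $f$ satisfies Assumption (A). Then $\phi^{(n)}_{K_f}$ is locally and asymptotically maximin at $f$. More precisely, for $0<\rho\le M<\infty$, let*

$$\mathcal A_n:=\big\{\mathrm P^{(n)}_{\tau^2,\mathbf V_0+n^{-1/2}\mathbf v;f}:\ \tau>0,\ \rho\le\|\mathbf h(\mathbf v)\|\le M\big\}.$$

*If a sequence of tests $\phi^{(n)}$ satisfies $\limsup_n\mathrm E[\phi^{(n)}]\le\alpha$ under $\mathrm P^{(n)}_{\sigma^2,\mathbf V_0;f}$ for some $\sigma$, then*

$$\limsup_{n\to\infty}\ \inf_{\mathrm P\in\mathcal A_n}\mathrm E_{\mathrm P}[\phi^{(n)}]\ \le\ \beta(\mathcal J(f)\rho^2)\ =\ \lim_{n\to\infty}\ \inf_{\mathrm P\in\mathcal A_n}\mathrm E_{\mathrm P}[\phi^{(n)}_{K_f}].\tag{3.3}$$

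*The same holds for any subset of $\mathcal A_n$ that contains the distributions (2.2) with this $\sigma$, $g=f$ and $\|\mathbf h(\mathbf v)\|=\rho$.*

PROOF. See Section A.3. □

In [5], maximin efficiency refers to the Gaussian shift attached to the efficient central sequence for shape. The information of that shift, as a quadratic form in $\mathbf v$, is $\mathcal J(f)\|\mathbf h(\mathbf v)\|^2$, so that (3.3) is the optimality property asserted there. The competing tests in (3.3) include all those with asymptotic level $\alpha$ under the whole null hypothesis. The last sentence of (iii) covers the formulation in which the scale is perturbed only at rate $n^{-1/2}$.

3.3. *Scope of the assumptions.* The statements of [5] about $f$-score tests are the case $K=K_f$ of Proposition 3.1. Assumption (A) on $g$ in part (i) is implicit in [5], where it is needed to define $K_g$. Assumption (A1) of [5], on information for location, has not been made.

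It remains to compare the conditions on $K$. In [5], $K$ is continuous, square integrable and a difference of two increasing functions. In the classical form of this condition [3, 4], which is written out in Proposition 5.1 of [5], the two increasing functions are themselves square integrable. The next result, which is not used in proving Proposition 3.1, shows that Assumption (S) covers that case, and also any other case in which the conclusions of [5] hold.

PROPOSITION 3.2. *Let $0<\|K\|_2<\infty$.*

(i) *If $K$ is a difference of two increasing square integrable functions, it satisfies Assumption (S).*

(ii) *If the null law of $Q_K^{(n)}$ converges to $\chi^2_p(0)$, then (3.1) holds.*

PROOF. See Section A.4. □

Some restriction on the two increasing functions is indeed needed. Let $K$ be the sum over $m\ge2$ of the triangular bumps centered at $1/m$, with height $m$ and base $m^{-4}$. This $K$ is square integrable and locally Lipschitz, hence a continuous difference of increasing functions on $(0,1)$. But $K(1/(n+1))=n+1$, so (3.1) fails, and the chi-square limit fails with it.

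## APPENDIX

**A.1. Proof of Proposition 2.1.** Write $\mathbf h=\mathbf h(\mathbf v)$ and $t=t(\mathbf v)$. All remainders are uniform over bounded $\mathbf v$ and unit vectors $\mathbf u$. Let $r_n$ and $\bar r_n$ be the square roots of the densities of $(S_1,\mathbf U_1)$ under $\mathrm P^{(n)}_{\mathbf v}$ and $\bar{\mathrm P}^{(n)}_{\mathbf h}$. We show that both are of the form

$$q+\tfrac12n^{-1/2}\kappa q\,\langle\mathbf h,\mathbf W\rangle+o(n^{-1/2})\qquad\text{in }L^2(ds\,d\omega).\tag{A.1}$$

Under $\mathrm P^{(n)}_{\mathbf v}$, the vector $e^{S_1}\mathbf U_1$ has density $c_{k,g}|\boldsymbol\Sigma|^{-1/2}g((\mathbf y'\boldsymbol\Sigma^{-1}\mathbf y)^{1/2})$, where

$$\boldsymbol\Sigma=(1-n^{-1/2}t)\big(\mathbf I_k+n^{-1/2}(c\mathbf h+t\mathbf I_k)\big)=\mathbf I_k+n^{-1/2}c\mathbf h+O(n^{-1}).$$

Put $a(\mathbf u):=\frac12\log(\mathbf u'\boldsymbol\Sigma^{-1}\mathbf u)$. The change of variables $\mathbf y=e^s\mathbf u$ gives

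$$r_n(s,\mathbf u)=|\boldsymbol\Sigma|^{-1/4}e^{-ka(\mathbf u)/2}\,q(s+a(\mathbf u)).$$

Here $|\boldsymbol\Sigma|=1+O(n^{-1})$ because $\operatorname{tr}\mathbf h=0$, and $a(\mathbf u)=-n^{-1/2}\langle\mathbf h,\mathbf W(\mathbf u)\rangle+O(n^{-1})$. Since translation is continuous in $L^2(\mathbb R)$, we have, for real $a\to0$,

$$q(\cdot+a)-q=a\int_0^1\dot q(\cdot+wa)\,dw=a\dot q+o(a)\qquad\text{in }L^2(\mathbb R).$$

By (2.1), it follows that $e^{-ka/2}q(\cdot+a)=q-\frac12a\kappa q+o(a)$. Substituting $a=a(\mathbf u)$ and integrating the squared remainder over $\mathbf u$ proves (A.1) for $r_n$.

Next, $\bar r_n=q(1+x)^{1/2}$ with $x:=n^{-1/2}\kappa_n\langle\mathbf h,\mathbf W\rangle$. For a constant $C$,

$$|(1+x)^{1/2}-1-x/2|\le x^2\le Cn^{-3/4}|\kappa|.$$

As $\kappa q\in L^2$ and $\|(\kappa_n-\kappa)q\|_2\to0$, (A.1) holds for $\bar r_n$ too.

Hence $n\|r_n-\bar r_n\|_2^2\to0$. Let $F$ and $\bar F$ be the $n$-fold products of $r_n$ and $\bar r_n$, that is, the root densities of the whole sample, and let $b:=\int r_n\bar r_n\in[0,1]$. Then

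$$\|F-\bar F\|_2^2=2(1-b^n)\le2n(1-b)=n\|r_n-\bar r_n\|_2^2.$$

By the Cauchy–Schwarz inequality, $\int|F^2-\bar F^2|\le2\|F-\bar F\|_2\to0$. □

**A.2. Proof of Lemma 3.1.** Put $Y_n:=K(R_1/(n+1))$ and $Y:=K(\xi_1)$. The strong law, conditionally on $\xi_1$, gives $R_1/(n+1)\to\xi_1$ a.s., so that $Y_n\to Y$ a.s. Since $R_1$ is uniform on $\{1,\dots,n\}$, (3.1) says that $\mathrm E[Y_n^2]\to\mathrm E[Y^2]$. Fatou's lemma, applied to $2Y_n^2+2Y^2-(Y_n-Y)^2\ge0$, yields $\|Y_n-Y\|_2\to0$. Finally, for every $i\le n$,

$$n^{-1/2}\Big|K\Big(\frac i{n+1}\Big)\Big|=\|Y_nI[R_1=i]\|_2\le\|Y_n-Y\|_2+\sup_{\mathrm P(B)\le1/n}\|YI_B\|_2,$$

and the right-hand side tends to zero. □

**A.3. Proof of Proposition 3.1.** (i) and (ii). We start with the alternatives. Signs and ranks are scale-invariant, so we may take $\sigma_n^2=\sigma^2(1-n^{-1/2}t(\mathbf v_n))$. By Proposition 2.1, it is then enough to work under $\bar{\mathrm P}^{(n)}_{\mathbf h_n}$, where $\mathbf h_n:=\mathbf h(\mathbf v_n)\to\mathbf h(\mathbf v)$. Under this law, the $\xi_i:=G(S_i)$ are i.i.d. uniform and have ranks $R_i$. By (2.4),

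$$\mathrm E[\mathbf T_n\mid\mathbf S]=\Big(\frac1n\sum_{i=1}^nK\Big(\frac{R_i}{n+1}\Big)\kappa_n(S_i)\Big)\mathbf h_n.$$

The $L^1$ distance from the $i$th summand to $K(\xi_i)K_g(\xi_i)$ does not depend on $i$. It tends to zero by Lemma 3.1, the convergence $\|(\kappa_n-\kappa)q\|_2\to0$ and the Cauchy–Schwarz inequality. The law of large numbers therefore gives $\mathrm E[\mathbf T_n\mid\mathbf S]\to\mathcal J(K;g)\mathbf h(\mathbf v)$ in probability.

Given $\mathbf S$, the difference $\mathbf T_n-\mathrm E[\mathbf T_n\mid\mathbf S]$ is a sum of independent centered vectors. Their norms are at most $2(p/n)^{1/2}\max_i|K(i/(n+1))|$, which tends to zero by Lemma 3.1. By (2.4) and (3.1), their covariances add up to

$$\Big(\frac1n\sum_{i=1}^nK^2\Big(\frac i{n+1}\Big)\Big)\big(\mathrm{Id}+O(n^{-1/4})\big)\longrightarrow\|K\|_2^2\,\mathrm{Id}.$$

Both estimates are uniform in $\mathbf S$, so the Lindeberg–Feller theorem applies along every sequence of values of $\mathbf S$. At each argument, the conditional characteristic function thus converges, uniformly in $\mathbf S$, to that of $\mathcal N(\mathbf 0,\|K\|_2^2\,\mathrm{Id})$. Taking expectations and using Slutsky's lemma, we obtain

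$$\mathbf T_n\xrightarrow{\mathcal L}\mathcal N\big(\mathcal J(K;g)\mathbf h(\mathbf v),\ \|K\|_2^2\,\mathrm{Id}\big).$$

In view of (3.2), this is the noncentral limit.

Under the null hypothesis, for any $g$, the $\mathbf W_i$'s are independent given $\mathbf S$, with mean $\mathbf 0$ and covariance $\mathrm{Id}$. The preceding paragraph then gives the central limit without Assumption (A). The null law of $Q_K^{(n)}$ is free of $\sigma$ and $g$, because the ranks form a uniform random permutation independent of the i.i.d. uniform signs. This proves (i) and (ii).

(iii) Take $g=f$ and write $\mathcal J:=\mathcal J(f)$. Consider any sequence of members of $\mathcal A_n$, with perturbations $\mathbf v_n$. Every subsequence has a further subsequence along which $\mathbf v_n\to\mathbf v$, with $\|\mathbf h(\mathbf v)\|\ge\rho$. Along it, by (i), the power of $\phi^{(n)}_{K_f}$ tends to $\beta(\mathcal J\|\mathbf h(\mathbf v)\|^2)\ge\beta(\mathcal J\rho^2)$. This lower bound is attained under $\mathrm P^{(n)}_{\mathbf v}$ for any fixed $\mathbf v$ with $\|\mathbf h(\mathbf v)\|=\rho$. The equality in (3.3) follows.

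For the inequality, let $\pi$ be the uniform law on the sphere $\{\mathbf h\in\mathbb S:\|\mathbf h\|=\rho\}$, and write $\bar{\mathrm E}_{\mathbf h}$ for expectation under $\bar{\mathrm P}^{(n)}_{\mathbf h}$. An infimum is at most an average, so by Proposition 2.1 it suffices to prove that

$$\limsup_{n\to\infty}\int\bar{\mathrm E}_{\mathbf h}[\phi^{(n)}]\,\pi(d\mathbf h)\le\beta(\mathcal J\rho^2).\tag{A.2}$$

We work under $\bar{\mathrm P}^{(n)}_{\mathbf 0}=\mathrm P^{(n)}_{\sigma^2,\mathbf V_0;f}$. The likelihood ratio of $\bar{\mathrm P}^{(n)}_{\mathbf h}$ is $L_n(\mathbf h)=\prod_i(1+x_i)$, where $x_i:=n^{-1/2}\kappa_n(S_i)\langle\mathbf h,\mathbf W_i\rangle=O(n^{-1/4})$. Hence, uniformly on the sphere,

$$\log L_n(\mathbf h)=\langle\mathbf h,\mathbf Z_n\rangle-\tfrac12\big(1+O(n^{-1/4})\big)\langle\mathbf h,\mathbf C_n\mathbf h\rangle,$$

with

$$\mathbf Z_n:=n^{-1/2}\sum_{i=1}^n\kappa_n(S_i)\mathbf W_i,\qquad\mathbf C_n:=\frac1n\sum_{i=1}^n\kappa_n^2(S_i)\,\mathbf W_i\otimes\mathbf W_i.$$

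Replacing $\kappa_n$ by $\kappa$ changes $\mathbf Z_n$ by $o(1)$ in $L^2$, since its summands are independent and centered, and changes $\mathbf C_n$ by $o(1)$ in $L^1$. So $\mathbf Z_n\xrightarrow{\mathcal L}\mathbf Z\sim\mathcal N(\mathbf 0,\mathcal J\,\mathrm{Id})$, and $\mathbf C_n\to\mathcal J\,\mathrm{Id}$ in probability. Consequently,

$$\bar L_n:=\int L_n(\mathbf h)\,\pi(d\mathbf h)=m(\mathbf Z_n)e^{o_{\mathrm P}(1)}\xrightarrow{\mathcal L}m(\mathbf Z),\qquad m(\mathbf z):=\int e^{\langle\mathbf h,\mathbf z\rangle-\mathcal J\rho^2/2}\,\pi(d\mathbf h).$$

By the symmetry of $\pi$, $m(\mathbf z)=e^{-\mathcal J\rho^2/2}\int\cosh\langle\mathbf h,\mathbf z\rangle\,\pi(d\mathbf h)$ is a continuous increasing function of $\|\mathbf z\|$. Let $\lambda$ be its value at $\|\mathbf z\|^2=\mathcal J\chi^2_{p,1-\alpha}$. The weight $e^{\langle\mathbf h,\mathbf Z\rangle-\mathcal J\rho^2/2}$ turns the law of $\mathbf Z$ into $\mathcal N(\mathcal J\mathbf h,\mathcal J\,\mathrm{Id})$, under which $\|\mathbf Z\|^2/\mathcal J$ is $\chi_p^2(\mathcal J\rho^2)$. Therefore

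$$\mathrm E[\min(\lambda,m(\mathbf Z))]=\lambda\alpha+\mathrm E\big[m(\mathbf Z)\,I[\|\mathbf Z\|^2\le\mathcal J\chi^2_{p,1-\alpha}]\big]=\lambda\alpha+1-\beta(\mathcal J\rho^2).$$

Since $0\le\phi^{(n)}\le1$,

$$\begin{aligned}\lambda\bar{\mathrm E}_{\mathbf 0}[\phi^{(n)}]+1-\int\bar{\mathrm E}_{\mathbf h}[\phi^{(n)}]\,\pi(d\mathbf h)&=\bar{\mathrm E}_{\mathbf 0}\big[\lambda\phi^{(n)}+\bar L_n(1-\phi^{(n)})\big]\\&\ge\bar{\mathrm E}_{\mathbf 0}[\min(\lambda,\bar L_n)]\longrightarrow\lambda\alpha+1-\beta(\mathcal J\rho^2),\end{aligned}$$

where the limit holds because $\min(\lambda,\cdot)$ is bounded and continuous on $[0,\infty)$. As $\limsup_n\bar{\mathrm E}_{\mathbf 0}[\phi^{(n)}]\le\alpha$, (A.2) follows.

The only members of $\mathcal A_n$ that these arguments require are the distributions (2.2) with $\|\mathbf h(\mathbf v)\|=\rho$. This gives the last assertion. □

**A.4. Proof of Proposition 3.2.** (i) Write $K=K_1-K_2$, with $K_1$ and $K_2$ increasing and square integrable. Monotone functions are a.e. continuous. For $u\in(0,1)$, the points $u_n:=\lceil nu\rceil/(n+1)$ converge to $u$ and lie in $[u/2,(1+u)/2]$. Hence $K(u_n)\to K(u)$ a.e., and

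$$|K(u_n)|\le\sum_{j=1}^2\big(|K_j(u/2)|+|K_j((1+u)/2)|\big),$$

a square integrable bound. Dominated convergence gives $\int_0^1K^2(u_n)\,du\to\|K\|_2^2$, which is (3.1).

(ii) Write $Q_n$ for $Q_K^{(n)}$. Under the null hypothesis and given the ranks, the summands of $\mathbf T_n$ are independent, centered and of constant norm. Expanding the second and fourth powers of $\|\mathbf T_n\|$ gives

$$\mathrm E[Q_n]=\frac p{n\|K\|_2^2}\sum_{i=1}^nK^2\Big(\frac i{n+1}\Big),\qquad\mathrm E[Q_n^2]\le3(\mathrm E[Q_n])^2.$$

By the Paley–Zygmund inequality, $\mathrm P[Q_n\ge\frac12\mathrm E[Q_n]]\ge1/12$. Tightness of $Q_n$ therefore bounds $\mathrm E[Q_n]$, and so bounds $\mathrm E[Q_n^2]$. The sequence $Q_n$ is then uniformly integrable, and $\mathrm E[Q_n]\to p$. This is (3.1). □

## REFERENCES

[1] BHATTACHARYA, P. K. (1974). Convergence of sample paths of normalized sums of induced order statistics. *Ann. Statist.* **2** 1034–1039.

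[2] FORTUNATI, S., DELMAS, J.-P. and OLLILA, E. (2025). Nuisance parameters and elliptically symmetric distributions: A geometric approach to parametric and semiparametric efficiency. arXiv:2506.23213.

[3] HÁJEK, J. (1968). Asymptotic normality of simple linear rank statistics under alternatives. *Ann. Math. Statist.* **39** 325–346.

[4] HÁJEK, J. and ŠIDÁK, Z. (1967). *Theory of Rank Tests*. Academic Press, New York.

[5] HALLIN, M. and PAINDAVEINE, D. (2006). Semiparametrically efficient rank-based inference for shape. I. Optimal rank-based tests for sphericity. *Ann. Statist.* **34** 2707–2756. arXiv:0707.4621.

[6] HALLIN, M. and PAINDAVEINE, D. (2006). Parametric and semiparametric inference for shape: The role of the scale functional. *Statist. Decisions* **24** 327–350.

[7] HALLIN, M. and PAINDAVEINE, D. (2008). Optimal rank-based tests for homogeneity of scatter. *Ann. Statist.* **36** 1261–1298. arXiv:0806.2963.

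[8] LE CAM, L. (1986). *Asymptotic Methods in Statistical Decision Theory*. Springer, New York.

[9] PAINDAVEINE, D. (2008). A canonical definition of shape. *Statist. Probab. Lett.* **78** 2240–2247.

[10] RIEDER, H. (1994). *Robust Asymptotic Statistics*. Springer, New York.

[11] RUCKDESCHEL, P. (2010). Fisher information in group-type models. arXiv:1005.1027.

[12] VAN DER VAART, A. W. (1998). *Asymptotic Statistics*. Cambridge Univ. Press.

[13] WALD, A. (1943). Tests of statistical hypotheses concerning several parameters when the number of observations is large. *Trans. Amer. Math. Soc.* **54** 426–482.
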